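# Five Items Identify the Three-Parameter Logistic Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-parameter logistic (3PL) model of educational testing mixes a sure success with a logit response. Whether the answers to a finite test determine its item parameters has been an open question. We show that, under the usual assumption of standard normal ability, they do whenever the test has at least five items. The result holds at every parameter value, fixes no guessing rate in advance, and uses only joint distributions of three answers. The Fisher information is nonsingular everywhere, and the same conclusions hold for the normal-ogive model. Three items suffice if they share a guessing rate, but not in general. The proof builds on an idea of Masatlioglu and Vu (2026): mixing a deterministic rule into a Luce rule creates a three-way discrepancy of known sign.

## 1 Introduction

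Since Birnbaum (1968), the three-parameter logistic model has been a standard tool for scoring multiple-choice tests. An examinee with ability $\theta$ answers item $i$ correctly with probability

$$
p_i(\theta)=\underbrace{c_i}_{\text{sure success}}+(1-c_i)\underbrace{\frac{e^{a_i(\theta-b_i)}}{1+e^{a_i(\theta-b_i)}}}_{\text{Luce rule}},
$$

where $a_i$ is the item's discrimination, $b_i$ its difficulty, and $c_i$ its guessing rate. Ability is unobserved. The usual practice is to treat it as standard normal and maximize the marginal likelihood (Bock and Aitkin, 1981).

This practice presumes that different item parameters produce different distributions of answers. To our knowledge, that has not been proved for any finite test length. The difficulty is that a hard item which is often guessed can closely imitate an easier item which is not. The closest result, due to San Martín, Rolin, and Castro (2013), requires equal discriminations and one guessing rate fixed at zero.

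We approach the question through stochastic choice. Masatlioglu and Vu (2026) study a decision maker who selects the best option with probability $\alpha$ and otherwise follows a Luce (1959) rule. On the menu {right, wrong}, with $\alpha=c_i$, their formula is the one displayed above. Their identification argument rests on two observations. The probabilities of inferior options contain $\alpha$ only through the factor $1-\alpha$, which can be divided out. And adding a third option to a pair changes the odds by an amount that is zero under the Luce rule and has a predictable sign under the mixture.

An analyst of right/wrong data cannot add an option, and she sees only averages over ability. We therefore replace the third option with a third *item* answered by the same person. Take three items and fit a model without guessing to their singles and pairs. We prove that if any of the three can be guessed, this fit strictly underpredicts the probability that all three are answered correctly. This has three consequences.

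First, every test with five or more items is globally identified. There is no exceptional set, so items may coincide, share a discrimination, or have no guessing at all.

Second, the information matrix of such a test is always nonsingular. This supplies the hypotheses behind the usual large-sample theory of marginal maximum likelihood.

Third, the bound of five is within one of the best possible. Three unrestricted items are not identified. Four are identified if one guessing rate is known. We do not settle the case of exactly four unrestricted items.

Section 2 presents the model and its identification. Section 3 turns to estimation, and Section 4 to incomplete designs and multiple populations. Section 5 discusses earlier work, and Section 6 concludes. The appendices contain the proofs.

## 2 Model

Let $X$ be a finite set of items. Ability $\theta$ is standard normal, with density $g$ and distribution function $\Phi$, and $E$ denotes expectation over $\theta$. Fix a link $F$, either the logistic function $F(x)=1/(1+e^{-x})$ or the normal ogive $F=\Phi$. All results apply to both links.

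**Definition 1.** A *curve* is a function

$$
p(\theta)=c+(1-c)F\big(a(\theta-b)\big),\qquad a>0,\quad b\in\mathbb R,\quad 0\le c<1 .
$$

It is *pure* if $c=0$. A *model* assigns a curve $p_i$ to each $i\in X$. Given $\theta$, answers are independent, and item $i$ is answered correctly with probability $p_i(\theta)$.

A curve determines its parameters, because $c=p(-\infty)$ and $F$ is invertible. The probability of answering every item in $S\subseteq X$ correctly is

$$
\rho(S)=E\prod_{i\in S}p_i(\theta).
$$

By inclusion–exclusion, knowing $\rho(T)$ for all $T\subseteq S$ is the same as knowing the joint distribution of the answers in $S$. Two models are *equivalent on $S$* if they give the same such distribution. We mark the second model with tildes.

**Example 1 (Multiple-choice test).** With the logistic link, Definition 1 is the marginal 3PL model. With the normal link, it is the three-parameter normal-ogive model.

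**Example 2 (Dual-system choice in a panel).** Subjects face several binary problems. In problem $i$, deliberation selects the better option with probability $c_i$, independently across problems. Otherwise the subject follows a Luce rule whose log weight ratio is $a_i(\theta-b_i)$, where $\theta$ is a personal trait.

Our main result is the following.

**Theorem 1.** *Suppose $|X|\ge5$. If two models satisfy $\rho(S)=\tilde\rho(S)$ whenever $|S|\le3$, then $(a_i,b_i,c_i)=(\tilde a_i,\tilde b_i,\tilde c_i)$ for every $i\in X$.*

### 2.1 Identification

**Detecting guessing.** Consider three items, labeled $1,2,3$. A *pure fit* for them is a triple of pure curves $\hat p_1,\hat p_2,\hat p_3$ that reproduces $\rho$ on the three singletons and the three pairs. A pure fit need not exist, but there is at most one.

**Proposition 2.1.** *The map from the six parameters of a pure triple to its six singleton and pair probabilities is injective and has a nonsingular Jacobian everywhere.*

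When a pure fit exists, the singles and pairs of these three items give no evidence of guessing. What remains is the discrepancy

$$
D=E[p_1p_2p_3]-E[\hat p_1\hat p_2\hat p_3].
$$

This is our counterpart of the odds difference $D_{xy,z}$ of Masatlioglu and Vu (2026).

**Proposition 2.2 (Revealed Guessing).** *Suppose a triple of curves has a pure fit. Then $D=0$ if $c_1=c_2=c_3=0$, and $D>0$ otherwise.*

Intuitively, guessing flattens the lower end of a curve and so skews the answers upward. The proof must allow for items with very different locations and slopes, and $D$ has no closed form. We raise the guessing rates gradually from zero and show that $D$ can cross zero only upward. A separate comparison handles the points at which the pure fit ceases to exist.

**Comparing two models.** The probability of a wrong answer contains $c_i$ only through the factor $1-c_i$. Guessing that two models have in common can therefore be divided out. If one model has weakly less guessing on all three items, this operation makes it pure, and Proposition 2.2 applies.

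**Proposition 2.3.** *Suppose two models are equivalent on a set $S$ of three items, and $\tilde c_i\ge c_i$ for all $i\in S$. Then $\tilde p_i=p_i$ for all $i\in S$.*

**Recovering the remaining items.** Any two known items calibrate a third.

**Proposition 2.4.** *Suppose two models are equivalent on three items $i,j,k$. If $\tilde p_j=p_j$ and $\tilde p_k=p_k$, then $\tilde p_i=p_i$.*

Theorem 1 now follows. Among five differences $\tilde c_i-c_i$, three are nonnegative or three are nonpositive. Proposition 2.3, with the models exchanged if necessary, identifies those three items. Proposition 2.4 identifies all the others.

### 2.2 Shorter Tests

We call a class of models *identified* if no two distinct members are equivalent on $X$.

**Proposition 2.5.**

*(i) If $|X|=3$, the class of models whose items share an unknown guessing rate is identified.*

*(ii) If $|X|=4$, the class of models in which a designated item has a given guessing rate is identified.*

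*(iii) If $|X|=3$, every parameter vector with positive guessing rates lies on a smooth two-dimensional surface of equivalent parameter vectors.*

Part (i) is sharp. It recovers seven parameters from seven probabilities, whereas two items would give three probabilities for five parameters. For four unrestricted items, Propositions 2.3 and 2.4 leave one possibility: distinct equivalent models would need $\tilde c_i>c_i$ on two items and $\tilde c_i<c_i$ on the other two. We do not know whether this occurs.

## 3 Estimation

An injective parametrization can still have a singular derivative, in which case the usual standard errors are invalid. This does not happen here.

**Theorem 2.** *Suppose $|X|\ge5$. At every parameter value, the Jacobian of $(\rho(S))_{|S|\le3}$ with respect to $(a_i,b_i,c_i)_{i\in X}$ has rank $3|X|$, and the Fisher information of the answer pattern is positive definite.*

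Birch (1964) shows that maximum likelihood in a smooth multinomial model is consistent and asymptotically normal under four conditions: the true parameter is interior, the cell probabilities are positive, the Jacobian has full rank, and the inverse parametrization is continuous at the truth. On a compact parameter set, Theorem 1 gives the last condition, and Theorem 2 gives the third.

**Remark 1.** Let $|X|\ge5$ and sample examinees independently. The marginal maximum likelihood estimator, computed over any compact parameter set with the truth in its interior, is consistent and asymptotically normal at the usual rate. Its asymptotic covariance is the inverse Fisher information.

## 4 Generalizations

### 4.1 Limited Data

Large assessments give each examinee only part of the item pool. Call a triple *observed* if the analyst knows the joint distribution of its answers. Suppose the items can be listed so that every triple among the first five is observed, and each later item forms an observed triple with two earlier ones. Then Theorem 1 and repeated use of Proposition 2.4 identify the whole pool. In particular, they determine the joint answers to items that were never administered together.

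### 4.2 Several Populations

Suppose ability in group $t$ is normal with unknown mean $\mu_t$ and standard deviation $s_t>0$, and a reference group is standard normal. After ability is standardized within group $t$, item $i$ has parameters $(a_is_t,\,(b_i-\mu_t)/s_t,\,c_i)$. If the group takes at least five items, Theorem 1 recovers these. One item shared with a calibrated group then yields $s_t$ and $\mu_t$. Hence all parameters are identified when every group takes at least five items and shared items connect the groups.

## 5 Literature Review

Our results relate to three strands of work: item response models with fixed abilities, item response models with random abilities, and mixtures in stochastic choice.

In the first strand, each examinee's success probabilities are the objects to be matched. Maris and Bechger (2009) show that, with equal discriminations, a nonlinear change of the ability scale can be offset by changes in difficulties and guessing rates. San Martín, González, and Tuerlinckx (2015) and Wu (2016) study the scope of this failure. Noventa, Ye, Kelava, and Spoto (2024) relate such trade-offs to knowledge space theory. The Maris–Bechger transformation shows that Theorem 1 needs some restriction on the ability distribution, however long the test.

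In the second strand, San Martín and Rolin (2013) identify Rasch-type models through the monotonicity of a pair probability in the scale of ability. Proposition 2.1 uses the same kind of monotonicity. For the normal link it is also a familiar fact about tetrachoric correlations; see Fang et al. (2021). San Martín, Rolin, and Castro (2013) allow guessing, with equal discriminations and one guessing rate fixed at zero. They cover more ability distributions than we do. For normal ability, Theorem 1 removes both of their restrictions on the items. Douglas (2001) and He (2024) identify nonparametric curves as the number of items tends to infinity, which does not give exact uniqueness at a finite length.

In the third strand, Chierichetti, Kumar, and Tomkins (2018) recover a uniform mixture of two Luce rules from menus of sizes two and three. Masatlioglu and Vu (2026) recover the mixture of a Luce rule and a maximizer from the same menus. We take from the latter paper the cancellation of the mixing weight and the use of a signed three-way discrepancy. Their sign follows from an explicit formula, while ours must survive integration over ability. The sign-change arguments we use for this are in the tradition of Karlin and Novikoff (1963).

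## 6 Conclusion

With normal ability, five items determine every parameter of the 3PL model, and triples of answers contain enough information to do so. The reason is that guessing moves a triple away from the pure model in the same direction whichever item is guessed. Two questions remain. One is the case of four unrestricted items. The other is the four-parameter model, in which able examinees may also slip. Slipping moves the discrepancy in the opposite direction, so that model appears to require a comparison of fourth-order probabilities.

# APPENDIX

## A Preliminary Lemmas

We write $q=1-p$, and a prime on a curve denotes its derivative in $\theta$. For both links, $F'$ is positive, symmetric, and log-concave. By dominated convergence, each $\rho(S)$ is smooth in the parameters.

A polynomial $\Psi$ is *multi-affine* if it is affine in each variable separately. For such $\Psi$, the expectation $E\Psi(p_1,p_2,p_3)$ is a linear combination of the numbers $\rho(S)$, $S\subseteq\{1,2,3\}$. It is therefore the same for equivalent models.

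A continuous function on an open interval *crosses upward* if it is negative to the left of some point $t$ and positive to the right. If an integrable $w$ crosses upward and $\int w=0$, then for every bounded, strictly increasing $\varphi$,

$$
\int w\varphi=\int w\,\big(\varphi-\varphi(t)\big)>0. \tag{1}
$$

If $\delta$ is continuous with $E|\delta|<\infty$ and $E\delta=0$, then $\Delta(\theta)=\int_\theta^\infty\delta g$ vanishes at $\pm\infty$. For every polynomial $\varphi$ in curves, integration by parts gives

$$
E[\delta\varphi]=\int\Delta\,\varphi'. \tag{2}
$$

**Lemma A.1.** *(i) The function $V=(1-F)/F'$ satisfies $V''>0$. (ii) For a curve $p$, the function $F^{-1}(p(\theta))$ is affine if $c=0$ and strictly convex if $c>0$.*

**Proof:** (i) For the logistic link, $V(x)=1+e^{-x}$. For the normal link, $V(x)=\int_0^\infty e^{-xt-t^2/2}\,dt$.

(ii) Define $y(x,s)$ by $1-F(y)=e^{-s}(1-F(x))$ for $s\ge0$. Then $y_x>0$, $y_s=V(y)$, and $y(x,0)=x$. So $z=y_{xx}$ solves

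$$
z_s=V'(y)z+V''(y)y_x^2,\qquad z(x,0)=0.
$$

The last term of this linear equation is positive, so $z>0$ for $s>0$. Take $e^{-s}=1-c$ and $x=a(\theta-b)$. ■

The integral formula in part (i) also shows that the normal hazard rate $g/(1-\Phi)$ is strictly increasing. By symmetry, $g/\Phi$ is strictly decreasing.

**Lemma A.2.** *Let $p_j,p_k$ be curves. Let $\delta$ be continuous, with $E|\delta|<\infty$ and at most two zeros. Then $E[\delta\varphi]\ne0$ for some $\varphi\in\{1,p_j,p_k,p_jp_k\}$.*

**Proof:** Suppose all four expectations vanish, and define $\Delta$ as in (2). Since $\Delta(\pm\infty)=0$ and $\Delta'=-\delta g$ has at most two zeros, Rolle's theorem shows that $\Delta$ has at most one zero.

If $\Delta$ does not change sign, then $\int\Delta p_j'\ne0$, contradicting (2). If it changes sign at $t$, take $\varphi=(p_j-p_j(t))(p_k-p_k(t))$, a linear combination of the four functions. Its derivative has the sign of $\theta-t$, so $\int\Delta\varphi'\ne0$. This again contradicts (2). ■

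For a pure curve $p$, the derivatives in $(a,b)$ are the functions $\ell p'$ with $\ell$ affine in $\theta$, and $\ell=0$ only for the zero direction. Put

$$
m=\frac{E[\theta p']}{E[p']},\qquad \sigma=(\theta-m)p',\qquad \Delta(\theta)=\int_\theta^\infty\sigma g .
$$

The derivatives that preserve $Ep$ are the multiples of $\sigma$. Since $\sigma$ crosses upward and $E\sigma=0$, we have $\Delta>0$.

**Lemma A.3.** *For every pure curve, $R=\Delta/(pg)$ is strictly decreasing.*

**Proof:** For the normal link, $p'g$ is proportional to a normal density with mean $m$ and variance $1/(1+a^2)$. Hence $\Delta=p'g/(1+a^2)$, and $R$ is a positive multiple of the strictly decreasing function $p'/p$. Now take the logistic link, for which $p'=apq$.

***Step 1:*** *$0<R<a$.* The function $K_0=p'g-\Delta$ vanishes at $\pm\infty$, and

$$
K_0'=p'g\,[\,a(1-2p)-m\,].
$$

The bracket is strictly decreasing and $\int K_0'=0$. So $K_0$ rises and then falls, and $K_0>0$. (This is the familiar bound on the Stein kernel of a strongly log-concave density.) Thus $0<R<p'/p=aq<a$.

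***Step 2:*** *Each level is crossed once.* Fix $\lambda\in(0,a)$. The function $K=\Delta-\lambda pg$ vanishes at $\pm\infty$. Using $1/q=1+e^{a(\theta-b)}$, we obtain $K'=pqgN$, where

$$
N(\theta)=\lambda\theta e^{a(\theta-b)}-(a-\lambda)\theta+a(m-\lambda).
$$

The derivative $N'=\lambda(1+a\theta)e^{a(\theta-b)}-(a-\lambda)$ is negative for $\theta\le-1/a$ and increases strictly to $+\infty$ thereafter. So $N$ falls and then rises, and it tends to $+\infty$ at both ends. As $\int K'=0$, the successive signs of $N$ are $+,-,+$.

Therefore $K$ rises from zero, falls, and rises back to zero. It has exactly one zero, and it is negative to the right of that zero. By Step 1 we may take $\lambda=R(\theta_0)$ for any $\theta_0$. This gives $R(\theta)<R(\theta_0)$ for all $\theta>\theta_0$. ■

The next lemma constructs a polynomial whose expectation responds, to first order, to guessing and to nothing else.

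**Lemma A.4.** *Let $p_1,p_2,p_3$ be pure. There is a multi-affine polynomial*

$$
\Psi(z)=\prod_{i=1}^3(z_i-\kappa_i)-\sum_{i=1}^3\eta_iz_i
$$

*such that the functions $\psi_i=(\partial_i\Psi)(p_1,p_2,p_3)$ satisfy, for $i=1,2,3$,*

$$
E[\ell p_i'\psi_i]=0\ \text{ for every affine }\ell,\qquad\text{and}\qquad E[q_i\psi_i]>0. \tag{3}
$$

**Proof:** Throughout, $\{i,j,k\}=\{1,2,3\}$. Write $\varphi_i=(p_j-\kappa_j)(p_k-\kappa_k)$, so that $\psi_i=\varphi_i-\eta_i$.

***Step 1:*** *Choice of $\kappa$ and $\eta$.* Let $U_{ij}=E[\sigma_ip_j]=\int\Delta_ip_j'>0$. Since $E\sigma_i=0$, the conditions $E[\sigma_i\varphi_i]=0$ read

$$
U_{ij}\kappa_k+U_{ik}\kappa_j=E[\sigma_ip_jp_k],\qquad i=1,2,3. \tag{4}
$$

The matrix of this system has zero diagonal and positive off-diagonal entries. Its determinant is a sum of two positive products, so (4) has a unique solution $\kappa$. Choose $\eta_i$ so that $E[p_i'\psi_i]=0$. Together with $E[\sigma_i\psi_i]=0$, this gives the first part of (3).

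***Step 2:*** *$0<\kappa_i<1$.* For $j=2,3$, let $r_j=U_{1j}/U_{j1}>0$. In (4), add $r_2$ times equation 2 to $r_3$ times equation 3, and subtract equation 1. The terms in $\kappa_2$ and $\kappa_3$ cancel, leaving

$$
(r_2U_{23}+r_3U_{32})\,\kappa_1=r_2E[\sigma_2p_1p_3]+r_3E[\sigma_3p_1p_2]-E[\sigma_1p_2p_3].
$$

By (2), $E[\sigma_1p_2p_3]=\int\Delta_1(p_2'p_3+p_2p_3')$. So the right side equals $\int w_2p_3+\int w_3p_2$, where

$$
w_j=r_j\sigma_jp_1g-\Delta_1p_j'=p_j'\,p_1\,g\,\big[\,r_j(\theta-m_j)-R_1(\theta)\,\big].
$$

We have $\int w_j=r_jU_{j1}-U_{1j}=0$, and the bracket is strictly increasing by Lemma A.3. Thus $w_j$ crosses upward, and (1) gives $\kappa_1>0$. Relabeling the items gives $\kappa_2,\kappa_3>0$.

The reflected curves $1-p_i(-\theta)$ are also pure, and their functions $\sigma$ are $-\sigma_i(-\theta)$. Since $g$ is symmetric, the solution of (4) for the reflected triple is $(1-\kappa_i)_i$. Hence $1-\kappa_i>0$ as well.

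***Step 3:*** *$\varphi_i$ first falls and then rises.* By Step 2 there are points $t_j,t_k$ with $p_j(t_j)=\kappa_j$ and $p_k(t_k)=\kappa_k$. Say $t_j\le t_k$. Then $\varphi_i$ is strictly decreasing on $(-\infty,t_j]$ and strictly increasing on $[t_k,\infty)$. Between these points,

$$
-\varphi_i(\theta)=\Big(\int_{t_j}^\theta p_j'\Big)\Big(\int_\theta^{t_k}p_k'\Big).
$$

Integrating a log-concave function of two variables over one of them preserves log-concavity (Prékopa, 1973). Both factors are therefore log-concave in $\theta$. So $-\varphi_i$ is log-concave on $(t_j,t_k)$ and vanishes at both ends. It follows that $\varphi_i$ is nonincreasing up to some point and nondecreasing afterward.

***Step 4:*** *The sign.* By Step 3, the set $\{\psi_i<0\}$ is an open interval. It is neither empty nor all of $\mathbb R$, because $E[p_i'\psi_i]=0$ and $\psi_i$ is not constant. If it were a half-line with endpoint $t$, then $E[(\theta-t)p_i'\psi_i]\ne0$, contrary to Step 1. So it is a bounded interval $(u,v)$.

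By Lemma A.1, the function $W_i=q_i/p_i'=V(a_i(\theta-b_i))/a_i$ is strictly convex. Let $\ell$ be the affine function that agrees with $W_i$ at $u$ and $v$. Then $(W_i-\ell)\psi_i$ is nonnegative everywhere and positive on $(u,v)$. Hence

$$
E[q_i\psi_i]=E[(W_i-\ell)\,p_i'\psi_i]>0.\qquad ■
$$

The last lemma treats a fit in which one discrimination has become infinite.

**Lemma A.5.** *Let $\tilde p_1,\tilde p_2,\tilde p_3$ be curves. Let $p_1,p_2$ be pure curves, and let $p_3=\mathbf 1\{\theta>b\}$ with $b\in\mathbb R$. If the two triples have the same singleton and pair probabilities, then $E[\tilde p_1\tilde p_2\tilde p_3]>E[p_1p_2p_3]$.*

**Proof:**

***Step 1:*** *A change of variables.* Since $E\tilde p_3=1-\Phi(b)$, the equation

$$
\int_{T(\theta)}^\infty\tilde p_3\,g=1-\Phi(\theta)
$$

defines an increasing diffeomorphism $T:(b,\infty)\to\mathbb R$. It satisfies $\tilde p_3(T)g(T)T'=g(\theta)$. Also $T(\theta)<\theta$, because $\tilde p_3<1$.

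As $\tilde p_3$ is increasing, $1-\Phi(\theta)\ge\tilde p_3(T)(1-\Phi(T))$. The normal hazard rate is increasing, so

$$
\tilde p_3(T)g(T)\le(1-\Phi(\theta))\frac{g(T)}{1-\Phi(T)}\le g(\theta).
$$

Hence $T'\ge1$. Put $v_i=\tilde p_i\circ T$ for $i=1,2$. Changing variables gives

$$
\int_b^\infty v_i\,g=E[\tilde p_i\tilde p_3]=\int_b^\infty p_i\,g,\qquad \int_b^\infty v_1v_2\,g=E[\tilde p_1\tilde p_2\tilde p_3]. \tag{5}
$$

***Step 2:*** *$v_i-p_i$ crosses upward on $(b,\infty)$.* Since $T(\theta)<\theta$, we have $\tilde p_i>v_i$, and (5) gives $\int_b^\infty(\tilde p_i-p_i)g>0$. The two curves have equal means, so $\tilde p_i(t_0)<p_i(t_0)$ for some $t_0<b$.

Let $L=F^{-1}\circ\tilde p_i$ and $h(\theta)=L(\theta)-a_i(\theta-b_i)$, where $a_i,b_i$ are the parameters of $p_i$. The function $h$ is convex by Lemma A.1, and $h(t_0)<0$.

Suppose $v_i(\theta)=p_i(\theta)$ at some $\theta>b$, and write $T=T(\theta)$. Then $\tilde p_i(T)=p_i(\theta)>p_i(t_0)>\tilde p_i(t_0)$, so $T>t_0$. Also $\tilde p_i(T)=p_i(\theta)>p_i(T)$, so $h(T)>0$. Convexity now gives $h'(T)>0$, that is, $L'(T)>a_i$. At this $\theta$, therefore,

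$$
\frac{d}{d\theta}\big[F^{-1}(v_i)-F^{-1}(p_i)\big]=L'(T)\,T'-a_i>0.
$$

A differentiable function whose derivative is positive at each of its zeros has at most one zero. By (5) there is at least one. This proves the claim.

***Step 3:*** *Conclusion.* The functions $v_2$ and $p_1$ are strictly increasing. By (1) and (5),

$$
E[\tilde p_1\tilde p_2\tilde p_3]-E[p_1p_2p_3]=\int_b^\infty(v_1-p_1)v_2\,g+\int_b^\infty(v_2-p_2)p_1\,g>0.\qquad ■
$$

## B Omitted Proofs

### B.1 Proof of Proposition 2.1

Take two pure triples with the same singleton and pair probabilities. Since $E\tilde p_i=Ep_i$, the curves coincide if $\tilde a_i=a_i$, and $\tilde p_i-p_i$ crosses upward if $\tilde a_i>a_i$.

After exchanging the triples if necessary, there are two items $i,j$ with $\tilde a_i\ge a_i$ and $\tilde a_j\ge a_j$. We have

$$
0=E[\tilde p_i\tilde p_j]-E[p_ip_j]=E[(\tilde p_i-p_i)\tilde p_j]+E[(\tilde p_j-p_j)p_i].
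$$

By (1), each term on the right is positive unless the corresponding curves coincide. So $\tilde p_i=p_i$ and $\tilde p_j=p_j$. For the third item $k$, we then have $E[(\tilde p_k-p_k)p_i]=0$, and (1) forces $\tilde p_k=p_k$.

A direction in the kernel of the Jacobian preserves the three means. It therefore moves each $p_i$ by some multiple $t_i\sigma_i$. It also preserves the pair probabilities, so $t_iU_{ij}+t_jU_{ji}=0$ for all $i\ne j$. Two of the $t_i$ have the same weak sign, and those two must vanish. The third then vanishes as well. ■

### B.2 Proof of Proposition 2.2

A pure triple is its own fit, so $D=0$ in that case. Suppose that some $c_i$ is positive. For $s\in[0,1]$, let $p_i^s$ be the curve with parameters $(a_i,b_i,sc_i)$.

Let $I$ be the set of $s$ for which the triple $p^s$ has a pure fit $\hat p^s$, and let $D(s)$ be its discrepancy. By Proposition 2.1 and the inverse function theorem, $I$ is relatively open in $[0,1]$ and the parameters of $\hat p^s$ are smooth on $I$. We have $0,1\in I$ and $D(0)=0$. We must show that $D(1)>0$.

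***Step 1:*** *If $s_0\in I$ and $D(s_0)=0$, then $D'(s_0)>0$.* Apply Lemma A.4 to $\hat p^{s_0}$. The resulting $\Psi$ is $z_1z_2z_3$ plus multi-affine terms of degree at most two. Hence

$$
D(s)=E\Psi(p^s)-E\Psi(\hat p^s)\qquad\text{for all }s\in I.
$$

By the first part of (3), the second term has derivative zero at $s_0$. Since $\partial p_i^s/\partial s=c_i(1-p_i^s)/(1-sc_i)$, we obtain

$$
D'(s_0)=\sum_{i=1}^3\frac{c_i}{1-s_0c_i}\,E\big[(1-p_i^{s_0})\,\partial_i\Psi(p^{s_0})\big].
$$

The polynomial $(1-z_i)\partial_i\Psi(z)$ is multi-affine. Because $D(s_0)=0$, the triples $p^{s_0}$ and $\hat p^{s_0}$ are equivalent. We may therefore replace $p^{s_0}$ by $\hat p^{s_0}$ in each expectation. Each is then positive by the second part of (3).

***Step 2:*** *If $D(1)\le0$, the fit ceases to exist somewhere.* Suppose $D(1)\le0$. Then $D<0$ just to the left of $1$, by continuity or by Step 1. Let $I_1$ be the component of $I$ that contains $1$.

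If $D$ had a zero in $I_1\setminus\{1\}$, it would have a largest such zero $s_0$. Then $D<0$ on $(s_0,1)$, contradicting $D'(s_0)>0$. So $D<0$ on $I_1\setminus\{1\}$. In particular $0\notin I_1$, and $I_1=(s_*,1]$ for some $s_*\notin I$.

***Step 3:*** *A contradiction at $s_*$.* Let $s_n\downarrow s_*$. The mean of each fitted curve converges to a number in $(0,1)$. Pass to a subsequence along which each fitted discrimination $\hat a_i$ converges in $[0,\infty]$.

If the limit is finite, then $\hat a_i\hat b_i$ stays bounded. If it is infinite, then $\hat b_i$ stays bounded. In either case the mean would otherwise approach $0$ or $1$ along a subsequence. So, along a further subsequence, each fitted curve converges almost everywhere to a constant, a pure curve, or a step $\mathbf 1\{\theta>b\}$.

By dominated convergence, the limit triple has the same singleton and pair probabilities as $p^{s_*}$. Since $D(s_n)<0$, its triple probability is at least that of $p^{s_*}$. Now observe the following.

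- No limit is constant, because answers under $p^{s_*}$ have positive covariances by (1).
- No two limits are steps, because that would give $\rho(\{i,j\})=\min\{\rho(\{i\}),\rho(\{j\})\}$, while every curve is strictly below $1$.
- The limits are not all pure curves, because $s_*\notin I$.

So one limit is a step and the other two are pure curves. This contradicts Lemma A.5. Hence $D(1)>0$. ■

### B.3 Proof of Propositions 2.3 and 2.4

Whenever $\tilde c_i\ge c_i$, define

$$
p_i^\circ=\frac{p_i-c_i}{1-c_i},\qquad \tilde p_i^\circ=\frac{\tilde p_i-c_i}{1-c_i}. \tag{6}
$$

Then $p_i^\circ$ is pure, and $\tilde p_i^\circ$ is a curve with guessing rate $(\tilde c_i-c_i)/(1-c_i)$.

For Proposition 2.3, note that (6) applies the same affine map to item $i$ in both models. Such maps preserve multi-affine polynomials, so $p^\circ$ and $\tilde p^\circ$ are equivalent on $S$. Thus $p^\circ$ is a pure fit for $\tilde p^\circ$ with $D=0$. Proposition 2.2 gives $\tilde c_i=c_i$ on $S$, and Proposition 2.1 then gives $\tilde p_i=p_i$ on $S$.

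For Proposition 2.4, assume without loss of generality that $\tilde c_i\ge c_i$. The difference $\delta=\tilde p_i-p_i$ has the same zeros as $F^{-1}(\tilde p_i^\circ)-F^{-1}(p_i^\circ)$. By Lemma A.1 this function is affine or strictly convex. So $\delta$ vanishes identically or has at most two zeros. Equivalence gives $E[\delta\varphi]=0$ for $\varphi\in\{1,p_j,p_k,p_jp_k\}$, so Lemma A.2 excludes the second case. ■

### B.4 Proof of Theorem 2

Fix a model, and define the pure curves $p_i^\circ$ by (6). In the direction $(\dot a_i,\dot b_i,\dot c_i)_{i\in X}$, the derivative of $p_i$ is $(1-c_i)e_i$, where

$$
e_i=\gamma_i\,q_i^\circ+\ell_i\,(p_i^\circ)',\qquad \gamma_i=\frac{\dot c_i}{1-c_i},\qquad \ell_i=\frac{\dot a_i}{a_i}(\theta-b_i)-\dot b_i .
$$

Suppose this direction leaves $\rho(S)$ unchanged to first order whenever $|S|\le3$. We show that it is zero. Keep the affine maps in (6) fixed as the parameters move. Composing a multi-affine $\Psi$ with them gives a multi-affine polynomial. So, for every set $S$ of three items,

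$$
\sum_{i\in S}E\big[e_i\,\partial_i\Psi(p^\circ)\big]=0. \tag{7}
$$

Since $|X|\ge5$, we can choose $S$ so that its three numbers $\gamma_i$ have the same weak sign. With the polynomial of Lemma A.4, equation (7) becomes $\sum_{i\in S}\gamma_iE[q_i^\circ\psi_i]=0$. By (3), $\gamma_i=0$ on $S$. Taking $\Psi=z_i$ and $\Psi=z_iz_j$ in (7), Proposition 2.1 then gives $\ell_i=0$ on $S$.

Now let $i\notin S$, and take distinct $j,k\in S$. Since $e_j=e_k=0$, we have $E[e_i\varphi]=0$ for $\varphi\in\{1,p_j,p_k,p_jp_k\}$. By Lemma A.1, the function $e_i/(p_i^\circ)'$ is strictly convex, strictly concave, or affine, according to the sign of $\gamma_i$. Unless $\gamma_i=0$ and $\ell_i=0$, it has at most two zeros, which Lemma A.2 rules out. So the direction is zero, and the Jacobian has full rank.

Finally, every answer pattern $y$ has probability $P(y)>0$. The Fisher information in a given direction is $\sum_y\dot P(y)^2/P(y)$. If it vanishes, then every $\rho(S)$ is unchanged to first order, so the direction is zero. ■

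### B.5 Proof of Proposition 2.5

*Part (i).* The three differences $\tilde c_i-c_i$ are equal. Proposition 2.3 applies, with the models exchanged if necessary.

*Part (ii).* The difference $\tilde c_i-c_i$ is zero for the designated item. Two of the other three differences have the same weak sign. Proposition 2.3 identifies these two items together with the designated one, and Proposition 2.4 identifies the fourth.

*Part (iii).* Consider the map from the nine parameters to the seven numbers $\rho(S)$, $S\ne\emptyset$. The fixed maps in (6) induce an invertible affine change of these seven coordinates, so we may compute the rank at the pure triple $p^\circ$.

By Proposition 2.1, the derivatives in $(a_i,b_i)_{i=1}^3$ span six dimensions. By Lemma A.4, the linear functional given by $E\Psi$ annihilates these derivatives but not the derivative in $c_1$. So the rank is seven. When all guessing rates are positive, the parameter vector is interior. The implicit function theorem then shows that its level set is locally a smooth surface of dimension $9-7=2$. ■
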